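# A short proof of asymptotic normality for branching processes conditioned on survival

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunsteins, Hautphenne and Minuesa proved that the maximum likelihood estimator of the mean offspring of a population-size-dependent branching process is $Q$-consistent and asymptotically normal, conditionally on survival. We give a short proof from textbook facts, including the construction of the $Q$-process. It needs no spectral gap, coupling, rate of convergence or martingale central limit theorem.

## 1. The theorem

Write $\mathbb N=\{1,2,\dots\}$. Let $(Z_n)$ be a population-size-dependent branching process. Given $Z_n=x\in\mathbb N$, the next size $Z_{n+1}$ is a sum of $x$ independent copies of a nonnegative integer-valued variable $\xi(x)$, and $0$ is absorbing. As in [1], each $\xi(x)$ has positive probability of being $0$ and of being at least $2$. Put
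$$m(x)=\mathbb E\,\xi(x),\qquad Q_{xy}=\mathbb P_x(Z_1=y)\qquad(x,y\in\mathbb N).$$
We assume:

* **(A1)** $Q$ is irreducible (see the discussion below).
* **(A2)** $\limsup_{x\to\infty}m(x)<1$.
* **(A3)** $\sup_x\mathbb E[\xi(x)^r]<\infty$ for every $r\in\mathbb N$.

The estimator of $m(z)$ is
$$\hat m_n(z)=\frac{1}{zN_n(z)}\sum_{k=1}^n Z_k\mathbf 1_{\{Z_{k-1}=z\}},\qquad N_n(z)=\sum_{k=1}^n\mathbf 1_{\{Z_{k-1}=z\}}.$$
It may be given any value when $N_n(z)=0$.

**Theorem.** *Assume (A1)–(A3).*

**(a)** *There is a unique triple consisting of a number $\rho>0$, a strictly positive row vector $u$ and a strictly positive column vector $v$ such that*
$$uQ=\rho u,\qquad Qv=\rho v,\qquad \sum_xu_x=\sum_xu_xv_x=1.\tag{1}$$
*Put $P_{xy}=Q_{xy}v_y/(\rho v_x)$, the transition matrix of the $Q$-process, and $\pi_x=u_xv_x$. For every $z\in\mathbb N$, the quantities*
$$m^\uparrow(z)=\sum_yP_{zy}\,\frac yz,\qquad \sigma_z^2=\sum_yP_{zy}\Big(\frac yz-m^\uparrow(z)\Big)^2$$
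*are finite.*

**(b)** *For every $i\in\mathbb N$ and every finite $F\subset\mathbb N$, under $\mathbb P_i(\,\cdot\mid Z_n>0)$,*
$$\Big(\sqrt n\,\big(\hat m_n(z)-m^\uparrow(z)\big)\Big)_{z\in F}\ \Longrightarrow\ \mathcal N\Big(0,\ \operatorname{diag}\big(\sigma_z^2/\pi_z\big)_{z\in F}\Big).$$
*In particular, $\mathbb P_i(|\hat m_n(z)-m^\uparrow(z)|>\varepsilon\mid Z_n>0)\to0$ for every $\varepsilon>0$.*

This contains all the assertions of the main theorem of [1] (Theorem 1 there), in which $\sigma_z^2$ is written ${\sigma^2}^{\uparrow}(z)$. Taking $|F|=1$ gives asymptotic normality. Taking $|F|=2$ gives asymptotic uncorrelatedness in the sense proved in [1], namely that the limiting covariance matrix is diagonal. Two points implicit in [1] should be made explicit.

*Irreducibility.* As printed, (A1) in [1] asks only that $(Q^n)_{zz}>0$ for some $z$ and $n$. However, [1] then uses $Q^n\sim\rho^nvu$ with $u,v$ strictly positive, which forces irreducibility. Irreducibility is also necessary for the conclusion: if $z\ne i$ cannot be reached from $i$, then $\hat m_n(z)$ is $0/0$ for all $n$. So stating it loses no case of the theorem. The binary splitting examples of [1], in which odd states cannot be reached, are covered in Section 4.

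*Degenerate variance.* The statement in [1] divides by $\sigma_z$. For $z\ge2$ we have $\sigma_z>0$, because $Q_{z,k}$ and $Q_{z,2k}$ are positive for any positive value $k$ of $\xi(z)$. But $\sigma_1=0$ if $\xi(1)$ has only one positive value. Our formulation includes that case.

## 2. Previous work and what is new

The theorem is due to Braunsteins, Hautphenne and Minuesa [1]. Their proof has five ingredients:

1. Gosselin's quasi-compactness theorem [2], which provides $\rho,u,v$ and a spectral gap on weighted sequence spaces.
2. The maximal exit time coupling of [3], applied to the conditioned process and the $Q$-process.
3. A quantitative estimate showing that the coupled paths agree until time $n-O(\log n)$ with high probability.
4. Tail bounds for both processes over the remaining generations.
5. The martingale central limit theorem.

Among related results, Matthews [4] proved a central limit theorem for finite absorbing chains. Champagnat and Villemonais [5] give general criteria for exponential convergence to quasi-stationarity, which offer an alternative to ingredient 1. Oçafrain [6] derives a conditional central limit theorem in continuous time from exponential convergence assumptions. The proof in [1] is the simplest complete proof of this theorem that I know. This account is from memory, as I could not search the literature.

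**What is new is the proof, which uses none of the five ingredients and no substitute theorem on quasi-stationarity.** The main step, Lemma 2, replaces ingredients 2–4. It shows that a limit law for the $Q$-process passes to the conditioned process as soon as the statistic satisfies $T_n-T_{n-1}\to0$ in probability under the $Q$-process. Since this needs no rate of convergence, ingredient 1 can be replaced by a limit of finite matrices (Lemma 1). One characteristic function identity replaces ingredient 5 (Lemma 3).

The individual devices have classical sources. Polynomial weights are used in [2], and finite truncation is developed by Seneta [7]. Domination by a summable left eigenvector goes back to Seneta and Vere-Jones [8]. The asymptotic independence in Lemma 2 is in the spirit of Rényi's mixing [9]. Dividing by conditional characteristic functions is a standard device in martingale limit theory.

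Besides basic facts about integration and weak convergence, we use only the following two results.

* **Finite Perron–Frobenius** [10, §§8.1, 8.3]. The spectral radius of a finite nonnegative square matrix is an eigenvalue with nonzero nonnegative left and right eigenvectors. It lies between the largest diagonal entry and the largest row sum.
* **Markov chain convergence** [11, §§1.7, 1.8, 1.10]. Suppose an irreducible aperiodic stochastic matrix $P$ on a countable set has a stationary distribution $\pi$. Then $P^n_{xy}\to\pi_y$ for all $x,y$. From any initial state, the proportion of time spent at $y$ tends to $\pi_y$ almost surely.

## 3. Proof

### 3.1. The eigenvectors

By irreducibility, $Q_{a1}>0$ for some $a$. This requires $\mathbb P(\xi(a)=1)>0$, so
$$Q_{aa}\ge\mathbb P(\xi(a)=1)^a>0.$$
In particular, $Q$ is aperiodic. Put $\delta=Q_{aa}/2$. By (A2), choose an integer $r\ge2$ with $(\limsup_x m(x))^r<\delta$. Let $V$ be the column vector with entries $V_x=x^r$.

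**Lemma 1.** *The system (1) has a strictly positive solution with $v\le CV$ for some constant $C$.*

*Proof.* Expand the $r$th power of a sum of $x$ independent copies of $\xi(x)$. Each product with distinct indices has mean $m(x)^r$. There are at most $\binom r2x^{r-1}$ other products, each with mean at most $\mathbb E[\xi(x)^r]$ by Hölder's inequality. Thus (A3) gives
$$(QV)_x=\mathbb E_x[Z_1^r]\le m(x)^rx^r+O(x^{r-1}).$$
This is finite for all $x$ and at most $\delta V_x$ for all large $x$. Hence, for some $b<\infty$,
$$QV\le\delta V+b.\tag{2}$$

For $L\ge a$, the restriction of $Q$ to $\{1,\dots,L\}$ has spectral radius $\rho_L\in[2\delta,1]$. Take corresponding nonnegative left and right eigenvectors $u^L,v^L$, extended by zero. Normalise them so that $\sum_xu^L_x=1$ and $\max_xv_x^L/V_x=1$, and let $x_L$ attain this maximum. By (2),
$$2\delta\,u^LV\le\rho_L\,u^LV\le u^LQV\le\delta\,u^LV+b,$$
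$$2\delta\,V_{x_L}\le\rho_L\,v^L_{x_L}\le(QV)_{x_L}\le\delta\,V_{x_L}+b.$$
So $u^LV\le b/\delta$ and $V_{x_L}\le b/\delta$. The first bound makes the probability vectors $u^L$ tight. The second confines $x_L$ to a finite set.

We can therefore pass to a subsequence along which $x_L=x_*$ is constant, $\rho_L\to\rho>0$, $u^L\to u$ in $\ell^1$, and $v^L\to v$ coordinatewise. The limits satisfy
$$\sum_xu_x=1,\qquad 0\le v\le V,\qquad v_{x_*}=V_{x_*}>0,\qquad uV\le b/\delta,$$
the last by Fatou's lemma.

Fix $x$ and let $L\to\infty$ in
$$(u^LQ)_x=\rho_Lu^L_x,\qquad (Qv^L)_x=\rho_Lv^L_x\qquad(L\ge x).$$
Convergence in $\ell^1$ gives $uQ=\rho u$. Dominated convergence, using $v^L\le V$ and $(QV)_x<\infty$, gives $Qv=\rho v$.

It follows that $\rho^nu_y\ge u_xQ^n_{xy}$ and $\rho^nv_x\ge Q^n_{xy}v_y$ for all $x,y,n$. As $u$ and $v$ are nonzero, irreducibility makes them strictly positive. Finally, $0<uv\le uV<\infty$, so we can rescale $v$ to get $uv=1$. ∎

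**Proof of part (a).** For any positive solution of (1), the matrix $P$ is stochastic, irreducible and aperiodic, and $\pi$ is a stationary distribution for it. Hence $P^n_{xy}\to\pi_y$, that is,
$$\rho^{-n}Q^n_{xy}\to v_xu_y>0.$$
Together with $\sum_yu_y=1$, this determines $\rho,u,v$. So the triple is unique, and is the one used in [1]. The quantities $m^\uparrow(z)$ and $\sigma_z^2$ are finite because, by Lemma 1 and (A3),
$$\sum_yP_{zy}\,y^2\le\frac{C}{\rho v_z}\,\mathbb E_z[Z_1^{r+2}]<\infty.\qquad∎$$

### 3.2. Transferring limit laws

Fix the initial state $i$. Write $\mathbb P$ for the law of the branching process. Write $\mathbb P^\uparrow$ for the law under which $(Z_n)$ is a Markov chain with matrix $P$ started at $i$.

**Lemma 2.** *Let $T_n$ be an $\mathbb R^d$-valued function of $(Z_0,\dots,Z_n)$. Suppose that, under $\mathbb P^\uparrow$, we have $T_n\Rightarrow T$ and $T_n-T_{n-1}\to0$ in probability. Then $T_n\Rightarrow T$ under $\mathbb P(\,\cdot\mid Z_n>0)$.*

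*Proof.* Since $\pi P^n=\pi$,
$$P^n_{ix}\le\pi_x/\pi_i\qquad\text{for all }n,x.\tag{3}$$
Let $h$ be Lipschitz with $|h|\le1$, and fix a state $y$. For each fixed $k$, the hypothesis gives $\mathbb E^\uparrow|h(T_n)-h(T_{n-k})|\to0$. By the Markov property at time $n-k$,
$$\mathbb E^\uparrow\big[h(T_n)(\mathbf 1_{\{Z_n=y\}}-\pi_y)\big]=\mathbb E^\uparrow\big[h(T_{n-k})(P^k_{Z_{n-k},y}-\pi_y)\big]+o(1).$$
By (3), the expectation on the right has absolute value at most $\pi_i^{-1}\sum_x\pi_x|P^k_{xy}-\pi_y|$. This bound does not depend on $n$, and it tends to $0$ as $k\to\infty$ by dominated convergence. Letting $n\to\infty$ and then $k\to\infty$, we obtain
$$\mathbb E^\uparrow[h(T_n);\,Z_n=y]\to\pi_y\,\mathbb E h(T).\tag{4}$$

Along a path $i=x_0,x_1,\dots,x_n$ in $\mathbb N$, the factors of $v$ telescope:
$$\prod_{k=1}^nQ_{x_{k-1}x_k}=\frac{\rho^nv_i}{v_{x_n}}\prod_{k=1}^nP_{x_{k-1}x_k}.$$
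Multiplying by $h(T_n)$ and summing over paths gives
$$\frac{\mathbb E[h(T_n);\,Z_n>0]}{\rho^nv_i}=\sum_y\frac{\mathbb E^\uparrow[h(T_n);\,Z_n=y]}{v_y}.$$
The $y$th term tends to $u_y\,\mathbb Eh(T)$ by (4), and its absolute value is at most $u_y/\pi_i$ by (3). Since $\sum_yu_y=1$, the sum tends to $\mathbb Eh(T)$ by dominated convergence. Dividing by the same identity for $h=1$ yields $\mathbb E[h(T_n)\mid Z_n>0]\to\mathbb Eh(T)$. ∎

### 3.3. The limit law for the $Q$-process

Fix a finite set $F\subset\mathbb N$ and put
$$M_n(z)=\sum_{k=1}^n\Big(\frac{Z_k}z-m^\uparrow(z)\Big)\mathbf 1_{\{Z_{k-1}=z\}}.$$
Write $M_n=(M_n(z))_{z\in F}$ and $N_n=(N_n(z))_{z\in F}$. Recall that $N_n(z)/n\to\pi_z$ almost surely under $\mathbb P^\uparrow$.

**Lemma 3.** *Under $\mathbb P^\uparrow$, we have $M_n/\sqrt n\Rightarrow G$, where the coordinates $G_z\sim\mathcal N(0,\pi_z\sigma_z^2)$ are independent.*

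*Proof.* Write $\mathbf i=\sqrt{-1}$. By part (a),
$$\varphi_z(s):=\sum_yP_{zy}\,e^{\mathbf is(y/z-m^\uparrow(z))}=1-\tfrac12\sigma_z^2s^2+o(s^2)\qquad(s\to0).$$
Fix $t\in\mathbb R^F$. For large $n$, using the principal logarithm, define
$$A_n=-\sum_{z\in F}N_n(z)\log\varphi_z(t_z/\sqrt n),\qquad A=\tfrac12\sum_{z\in F}\pi_z\sigma_z^2t_z^2.$$
We have $-n\log\varphi_z(t_z/\sqrt n)\to\sigma_z^2t_z^2/2$ and $0\le N_n(z)/n\le1$. So the $A_n$ are bounded by a constant, and $A_n\to A$ almost surely. Moreover,
$$\mathbb E^\uparrow\big[e^{\mathbf i\,t\cdot M_n/\sqrt n}\,e^{A_n}\big]=1.$$
Indeed, the integrand is a product of $n$ factors. The $k$th factor is
$$e^{\mathbf it_z(Z_k/z-m^\uparrow(z))/\sqrt n}\big/\varphi_z(t_z/\sqrt n)$$
if $Z_{k-1}=z\in F$, and is $1$ if $Z_{k-1}\notin F$. In both cases its conditional mean given $Z_0,\dots,Z_{k-1}$ is $1$. Consequently,
$$\big|e^A\,\mathbb E^\uparrow e^{\mathbf i\,t\cdot M_n/\sqrt n}-1\big|\le\mathbb E^\uparrow\big|e^A-e^{A_n}\big|\to0.$$
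Since $e^{-A}=\mathbb E\,e^{\mathbf i\,t\cdot G}$, Lévy's continuity theorem completes the proof. ∎

### 3.4. Proof of part (b)

Let $T_n=(M_n/\sqrt n,\ N_n/n)$. By Lemma 3 and Slutsky's theorem, $T_n\Rightarrow(G,(\pi_z)_{z\in F})$ under $\mathbb P^\uparrow$.

We check that $T_n-T_{n-1}\to0$ in $\mathbb P^\uparrow$-probability. For $N_n/n$, this follows from its almost sure convergence. For the other coordinates,
$$\frac{M_n(z)}{\sqrt n}-\frac{M_{n-1}(z)}{\sqrt{n-1}}=\frac{M_n(z)-M_{n-1}(z)}{\sqrt n}+\Big(\sqrt{1-\tfrac1n}-1\Big)\frac{M_{n-1}(z)}{\sqrt{n-1}}.$$
The first term on the right has second moment at most $\sigma_z^2/n$. The second tends to $0$ in probability by Lemma 3.

By Lemma 2, $T_n$ has the same limit under $\mathbb P(\,\cdot\mid Z_n>0)$. As $\pi_z>0$, the conditional probability that $N_n(z)>0$ for all $z\in F$ tends to $1$. On that event,
$$\sqrt n\,\big(\hat m_n(z)-m^\uparrow(z)\big)=\frac{M_n(z)/\sqrt n}{N_n(z)/n}.$$
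By the continuous mapping theorem, these variables converge jointly to $(G_z/\pi_z)_{z\in F}$. The coordinates of this vector are independent, with laws $\mathcal N(0,\sigma_z^2/\pi_z)$. Dividing by $\sqrt n$ gives the consistency assertion. ∎

## 4. Remarks

**Binary splitting.** If every $\xi(x)$ takes just the values $0$ and $2$, then $Q$ is irreducible on the even states and $Q_{22}>0$. The proof applies verbatim on $2\mathbb N$ with $a=2$, giving the theorem for even $i$ and $F\subset2\mathbb N$. For odd $i$, condition on $Z_1$. The conditional law of $(\hat m_n(z))_{z\in F}$ is a mixture of the laws of $(\hat m_{n-1}(z))_{z\in F}$ under $\mathbb P_j(\,\cdot\mid Z_{n-1}>0)$, for $j=2,4,\dots,2i$. These finitely many laws have the same normal limit after centring and scaling, so (b) also holds for odd $i$.

**Fewer moments suffice.** From (A3) we used only that $\sup_x\mathbb E[\xi(x)^r]<\infty$ for the single exponent $r$ chosen in Section 3.1, and that $\mathbb E[\xi(z)^{r+2}]<\infty$ at the states $z$ being estimated.

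**Scope.** We do not reprove the coupling estimates of [1], which are of separate interest for simulation, or its results on Galton–Watson estimators. Neither is needed for the main theorem.

## References

1. P. Braunsteins, S. Hautphenne, C. Minuesa, *Parameter estimation in branching processes with almost sure extinction*, arXiv:2009.09695; Bernoulli 28 (2022).
2. F. Gosselin, *Asymptotic behavior of absorbing Markov chains conditional on nonabsorption for applications in conservation biology*, Ann. Appl. Probab. 11 (2001).
3. P. Ernst, W. Kendall, G. Roberts, J. Rosenthal, *MEXIT: Maximal un-coupling times for stochastic processes*, Stochastic Process. Appl. 129 (2019).
4. J. P. Matthews, *A central limit theorem for absorbing Markov chains*, Biometrika 57 (1970).
5. N. Champagnat, D. Villemonais, *General criteria for the study of quasi-stationarity*, Electron. J. Probab. 28 (2023).
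6. W. Oçafrain, *A central limit and Berry–Esseen theorem for continuous-time Markov processes conditioned not to be absorbed*, arXiv preprint (2022).
7. E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed., Springer, 1981.
8. E. Seneta, D. Vere-Jones, *On quasi-stationary distributions in discrete-time Markov chains with a denumerable infinity of states*, J. Appl. Probab. 3 (1966).
9. A. Rényi, *On mixing sequences of sets*, Acta Math. Acad. Sci. Hungar. 9 (1958).
10. R. Horn, C. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
11. J. Norris, *Markov Chains*, Cambridge University Press, 1997.
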